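\documentclass{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Acal}{\mathcal A}

\title{Optimal hosts for infinite graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Lehner showed that some locally finite graph contains all connected graphs of maximum degree $\Delta$, and that for $\Delta\geq 3$ the degrees of such a host cannot be bounded. We determine how fast they must grow. Within distance $r$ of a vertex, the optimal maximum degree has order $(\Delta-1)^{(1-2/\Delta)r}$, and this is attained by a host with the same sphere sizes as the $\Delta$-regular tree. For induced subgraphs the optimal order is $(\Delta-1)^{(\Delta/2-1)r}$. We also show that every countable host contains a subdivision of $K_t$ with paths of length $O(\log t)$, which is best possible. Finally, we extend Lehner's characterisation of classes with a locally finite host to isometric embeddings and to analytic classes.
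\end{abstract}

\section{Introduction}

A graph $H$ \emph{(strongly) contains} a class $\Gcal$ if every member of $\Gcal$ is isomorphic to an (induced) subgraph of $H$. We then call $H$ a \emph{(strong) host} for $\Gcal$. By a theorem of Rado \cite{Rado}, every class of countable graphs has a countable strong host, so the interest lies in finding hosts which are as sparse as possible.

Let $\Gcal_d$ be the class of connected graphs with all degrees less than $d$. Lehner \cite{Lehner} characterised the classes which have a connected, locally finite host, and deduced that $\Gcal_d$ has one for every finite $d$. Answering a question of Huynh, Mohar, \v S\'amal, Thomassen and Wood \cite{Huynh}, he also proved that every countable host for $\Gcal_4$ has unbounded degrees. Petrunin \cite{Petrunin} and Tucker-Drob \cite{TD} have since used related counting arguments to rule out targets of bounded degree for coarser notions of embedding.

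Our first main result determines the rate at which the degrees have to grow. Write $B_H(o,r)$ and $S_H(o,r)$ for the ball and the sphere of radius $r$ around a vertex $o$, and $D_H(o,r)$ for the largest degree in $H$ of a vertex of $B_H(o,r)$.

\begin{theorem}
\label{thm:main}
Let $\Delta\geq 3$, and let $n_r=\Delta(\Delta-1)^{r-1}$ for $r\geq 1$.
\begin{enumerate}
\item There is a connected, locally finite host $H$ for $\Gcal_{\Delta+1}$ with a vertex $o$ such that
\[
|S_H(o,r)|=n_r\quad\text{and}\quad D_H(o,r)=O\big(n_r^{1-2/\Delta}\big).
\]
Every connected, locally finite host satisfies $D_H(o,r)=\Omega(n_r^{1-2/\Delta})$ at every vertex $o$.
\item There is a connected, locally finite strong host $H$ for $\Gcal_{\Delta+1}$ with a vertex $o$ such that
\[
|B_H(o,r)|=O\big(n_r^{\Delta/2}\big)\quad\text{and}\quad D_H(o,r)=O\big(n_r^{\Delta/2-1}\big).
\]
Every connected, locally finite strong host satisfies $|B_H(o,r)|=\Omega(n_r^{\Delta/2})$ and $D_H(o,r)=\Omega(n_r^{\Delta/2-1})$ at every vertex $o$.
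\end{enumerate}
\end{theorem}

For $\Gcal_4$ the two optimal rates are thus $2^{r/3}$ and $2^{r/2}$. The host in the first part has no vertex to spare, since $n_r$ is the size of a sphere in the $\Delta$-regular tree. The constants in the lower bounds must depend on $H$ and $o$, because $o$ could be the end of a long pendant path. In Section~\ref{sec:degrees} we also obtain the optimal degrees when the spheres of the embedded graphs grow at any prescribed slower rate.

The closest earlier results concern finite graphs with $n$ vertices and maximum degree $\Delta$. Alon and Capalbo \cite{AC07,AC08} constructed a host with $O(n)$ vertices and $O(n^{2-2/\Delta})$ edges, matching the counting bound from \cite{ACKRRS}, and Chen, Hou and Liu \cite{CHL} recently achieved this with exactly $n$ vertices. The smallest strong host has $\Theta(n^{\Delta/2})$ vertices by work of Butler \cite{Butler} and of Alon and Nenadov \cite{AN}. One cannot simply pass to a limit of these hosts, since the degrees near the root would tend to infinity with $n$. We use the product construction of Alon and Capalbo, but have to distribute the vertices optimally on all spheres at once. This is done by Lemma~\ref{lem:equi}, which equidistributes a single walk in $\Z^3$ with respect to many different moduli.

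The second main result applies to all countable hosts, including those with vertices of infinite degree. Huynh et al.\ \cite{Huynh} showed that a countable host for the planar graphs contains subdivisions of all finite complete graphs. For $\Gcal_4$, Lehner's theorem only provides large stars. We find subdivided complete graphs and determine their optimal length up to a constant factor. Here the \emph{length} of a subdivision is the largest length of a path replacing an edge.

\begin{theorem}
\label{thm:subdivision}
There is a constant $C$ such that every countable host for $\Gcal_4$ contains a subdivision of $K_t$ of length at most $C\log t$ for every $t\geq 3$. There is a connected, locally finite strong host for $\Gcal_4$ in which every subdivision of $K_t$ has length at least $\frac14\log_2(t/6)$.
\end{theorem}

The host used for the last statement also yields an extension of Lehner's characterisation. Every class with a connected, locally finite host has one into which its members embed isometrically, and his criterion for closed classes has a version for all analytic classes (Theorem~\ref{thm:isometric}).

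\section{Preliminaries}

All graphs are simple and countable, and $[n]=\{1,\dots,n\}$. An \emph{embedding} is an injective map preserving adjacency. It is \emph{strong} if it also preserves non-adjacency, and \emph{isometric} if it preserves distances. The \emph{depth} of a vertex in a rooted graph is its distance from the root. We fix $\Delta\geq3$. Implicit constants may depend on $\Delta$, and on nothing else unless we say so.

We use K\H onig's lemma in the following form. Let $G$ be connected, let $H$ be locally finite, and let $W\subseteq V(H)$ be finite. If every ball $B_G(v,r)$ has a (strong) embedding into $H$ which sends $v$ into $W$, then so does $G$.

Alon and Capalbo \cite{AC07} showed that a finite graph of maximum degree at most $\Delta$ has $\Delta$ spanning subgraphs which cover every edge twice, each contained in the fourth power of a path on the same vertex set (see also \cite[Section 3.2]{AN}). We restate this as follows.

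\begin{lemma}
\label{lem:orders}
If $F$ has $N$ vertices and maximum degree at most $\Delta$, then there are bijections $\pi_1,\dots,\pi_\Delta\colon V(F)\to[N]$ such that every edge $uu'$ satisfies $|\pi_i(u)-\pi_i(u')|\leq4$ for at least two indices $i$.
\end{lemma}

A graph is a \emph{$\gamma$-expander} if every subset $S$ of its vertex set $V$ has at least $\gamma\min(|S|,|V\setminus S|)$ neighbours outside $S$. For some absolute $\gamma_0>0$ there are cubic $\gamma_0$-expanders of every even order at least $4$, see \cite{Bollobas}. As in \cite{CHL}, we combine expanders with Hall's theorem to avoid wasting vertices. Call a map \emph{$C$-balanced} if all its fibres have between $1$ and $C$ elements.

\begin{lemma}
\label{lem:hall}
For every $C$ there is $C'$ with the following property. Let $E$ be a $\gamma_0$-expander on a finite set $Q$, and let $p\colon V\to Q$ and $q\colon L\to Q$ be $C$-balanced, where $|V|=|L|$. Then there is a bijection $\iota\colon V\to L$ with $d_E(p(u),q(\iota(u)))\leq C'$ for all $u\in V$.
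\end{lemma}

\begin{proof}
Choose $a\in\N$ with $(1+\gamma_0)^a\geq C$ and let $C'=2a$. By Hall's theorem it is enough to show that $|p^{-1}(S)|+|q^{-1}(T)|\leq|L|$ whenever $S,T\subseteq Q$ are at distance more than $2a$. The $a$-neighbourhoods $S'$ of $S$ and $T'$ of $T$ are disjoint, so by symmetry we may assume $|S'|\leq|Q|/2$. Expansion then gives $|S'|\geq C|S|$, and so
\[
|p^{-1}(S)|\leq|S'|\leq|q^{-1}(S')|\leq|L|-|q^{-1}(T)|.\qedhere
\]
\end{proof}

The next lemma is the Chernoff bound combined with the symmetric Lov\'asz local lemma \cite{AS}.

\begin{lemma}
\label{lem:local}
Consider finitely many random variables $Y$ on a product space. Suppose that each of them is a sum of independent terms with values in $[0,p]$, has mean at most $\mu$, and shares coordinates with at most $D$ of the variables, itself included. If $0<\delta\leq1$ and $2eD\exp(-\delta^2\mu/(3p))\leq1$, then with positive probability all of them satisfy $|Y-\mathbb EY|\leq\delta\mu$.
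\end{lemma}

We now come to the main tool. Its proof applies the local lemma one scale at a time, a strategy used for a different embedding problem by Krauthgamer and Lee \cite{KL}.

\begin{lemma}
\label{lem:equi}
There is $b=b(\Delta)\in\N$ such that the following holds. Let $\Acal$ be a family of subsets of $[N]$ such that every element lies in at most $\Delta$ of them. For $A\in\Acal$ let $\kappa(A)\in\N$ satisfy $|A|\geq b\,8^{\kappa(A)}$. Then there is $x\colon[N]\to\Z^3$ with $\|x(u+1)-x(u)\|_\infty\leq4$ for all $u<N$ such that
\[
\frac1{16}\cdot\frac{|A|}{8^{\kappa(A)}}\leq\big|\{u\in A\mid x(u)\in z\}\big|\leq16\cdot\frac{|A|}{8^{\kappa(A)}}
\]
for every $A\in\Acal$ and every residue class $z$ of $\Z^3$ modulo $2^{\kappa(A)}$.
\end{lemma}

\begin{proof}
The conclusion is additive in $A$, so after splitting the sets we may assume that $|A|<2b\,8^{\kappa(A)}$. Let $K=\max_A\kappa(A)$. For $0\leq k\leq K$ and $j\geq0$ let $\xi_{k,j}$ be independent and uniformly distributed in $[0,2^{k+1}]^3$. Let $U_k$ be the piecewise linear function interpolating the values $U_k(j4^k)=\xi_{k,j}$, and put
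\[
x(u)=\lfloor U_0(u)+\dots+U_K(u)\rfloor,
\]
rounding in each coordinate. The coordinates of $U_k$ have slope at most $2^{1-k}$ in absolute value, so every outcome satisfies $\|x(u+1)-x(u)\|_\infty\leq4$.

The vector $U_k(u)$ is a sum of two independent terms, one of which is uniform in a cube with side length between $2^k$ and $2^{k+1}$. Hence, if $y\in\mathbb R^3$ and $z$ is a residue class modulo $2^\kappa$, then
\begin{equation}
\label{eq:density}
\mathbb P\big(\lfloor y+U_k(u)\rfloor\in z\big)\leq8^{1-k}\quad(k\leq\kappa),
\qquad
\mathbb P\big(\lfloor y+U_\kappa(u)\rfloor\in z\big)\geq8^{-1-\kappa}.
\end{equation}

We fix $U_K,U_{K-1},\dots,U_0$ in this order. For a pair $(A,z)$ as in the statement and $-1\leq k\leq\kappa(A)$, let $\Phi_k(A,z)$ be the expected number of $u\in A$ with $x(u)\in z$ when $U_K,\dots,U_{k+1}$ have been fixed and $U_k,\dots,U_0$ are still random. By \eqref{eq:density}, the value $\Phi_{\kappa(A)}(A,z)$ is within a factor $8$ of $|A|8^{-\kappa(A)}$, whatever the earlier choices were. We shall choose $U_k$ so that
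\begin{equation}
\label{eq:step}
|\Phi_{k-1}(A,z)-\Phi_k(A,z)|\leq\frac{b}{128}\,2^{-k/4}\qquad\text{whenever }\kappa(A)\geq k.
\end{equation}
These errors add up to less than $b/16$, and $\Phi_{-1}(A,z)$ is the number we want to estimate. So \eqref{eq:step} implies the lemma.

Suppose that $U_K,\dots,U_{k+1}$ have been chosen in this way, and consider the pairs with $\kappa(A)\geq k$. All of them satisfy $\Phi_k(A,z)\leq17b$. As a function of $U_k$, the quantity $\Phi_{k-1}(A,z)$ is a random variable with mean $\Phi_k(A,z)$. Each $u\in A$ contributes at most $8^{2-k}$ to it. This follows from \eqref{eq:density} for $k\geq1$ and is trivial for $k=0$. Thus the contribution of the interval $[j4^k,(j+1)4^k)$ is at most $p=64\cdot2^{-k}$, and it depends only on $\xi_{k,j}$ and $\xi_{k,j+1}$. Separating even and odd $j$ splits $\Phi_{k-1}(A,z)$ into two sums of independent terms, each with mean at most $\mu=17b$.

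Next we bound the dependencies between these sums. The choices already made confine $x(u)$ to a known translate $R(u)$ of $\{0,\dots,2^{k+2}\}^3$. Call $u$ \emph{relevant} for $(A,z)$ if $u\in A$ and $R(u)$ meets $z$. Other elements contribute nothing to $\Phi_{k-1}(A,z)$. Every $u$ is relevant for $O(8^k)$ pairs. If $u$ is relevant for $(A,z)$, then $x(u)$ is certain to lie in one of the $O(8^k)$ classes $z'$ within $\ell_\infty$-distance $2^{k+2}$ of $z$. The number of such $u$ is therefore at most $\sum_{z'}\Phi_k(A,z')=O(b\,8^k)$. Finally, each $\xi_{k,j}$ affects at most $2\cdot4^k$ elements. Hence each sum shares coordinates with at most $D=O(b\,256^k)$ sums.

Define $\delta$ by $\delta\mu=b\,2^{-k/4}/256$. Then $\delta^2\mu/(3p)=\Omega(b\,2^{k/2})$. If $b$ is large enough, the hypothesis of Lemma~\ref{lem:local} holds for all $k\geq0$, and we obtain a choice of $U_k$ satisfying \eqref{eq:step}.
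\end{proof}

\section{Locally finite hosts with optimal degrees}
\label{sec:degrees}

In this section we prove a more general form of Theorem~\ref{thm:main}. A \emph{profile} is a function $f\colon\N_0\to\N$ with $f(0)=1$, $f(1)\leq\Delta$, and $f(r)\leq f(r+1)\leq(\Delta-1)f(r)$ for $r\geq1$. Let $\Gcal_{\Delta+1}(f)$ consist of those $G\in\Gcal_{\Delta+1}$ which have a vertex $v$ with $|S_G(v,r)|\leq f(r)$ for all $r$.

\begin{theorem}
\label{thm:upper}
Let $f$ be a profile.
\begin{enumerate}
\item $\Gcal_{\Delta+1}(f)$ has a connected host $H$ with a vertex $o$ such that $|S_H(o,r)|=f(r)$ and $D_H(o,r)=O(f(r)^{1-2/\Delta})$.
\item $\Gcal_{\Delta+1}(f)$ has a connected strong host $H$ with a vertex $o$ such that $|B_H(o,r)|=O(\sum_{s\leq r}f(s)^{\Delta/2})$ and $D_H(o,r)=O(f(r)^{\Delta/2-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both constructions use integers $\kappa_r\geq0$ with $|\kappa_{r+1}-\kappa_r|=O(1)$, to be specified below. Let $Z_r=(\Z/2^{\kappa_r}\Z)^3$ and $Q_r=Z_r^\Delta$, and regard the sets $Q_r$ as disjoint. Call $z\in Q_r$ and $z'\in Q_{r'}$ \emph{linked} if $|r-r'|\leq1$ and, for at least two indices $i$, the classes $z_i$ and $z'_i$ have representatives at $\ell_\infty$-distance at most $16$. Given $z_i$, only $O(1)$ classes $z_i'$ have this property. So each $z\in Q_r$ is linked to $O(|Z_r|^{\Delta-2})$ elements.

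By K\H onig's lemma it suffices to embed every finite $F\in\Gcal_{\Delta+1}(f)$ so that its root $v$ is sent into a fixed finite set. Add isolated vertices to enlarge each non-empty sphere $S_F(v,r)$ to a set $V_r$ of size exactly $f(r)$. Call the enlarged graph $F$ again, and apply Lemma~\ref{lem:orders} to it. We shall choose maps $x_1,\dots,x_\Delta\colon V(F)\to\Z^3$ in turn, obtaining $x_i$ from Lemma~\ref{lem:equi} after identifying $V(F)$ with $[N]$ by $\pi_i$. Each set $A$ to which that lemma is applied will lie in some $V_r$ with $\kappa_r>0$, and we take $\kappa(A)=\kappa_r$. For $u\in V_r$ let
\[
p(u)=(p_1(u),\dots,p_\Delta(u))\in Q_r,\qquad p_i(u)=x_i(u)\bmod2^{\kappa_r}.
\]
If $uu'$ is an edge, then $\|x_i(u)-x_i(u')\|_\infty\leq16$ for two indices $i$. Hence $p(u)$ and $p(u')$ are linked.

For the first statement, let $\kappa_r\geq 0$ be maximal with $f(r)\geq16^\Delta b\,8^{\Delta\kappa_r}$, and let $\kappa_r=0$ if there is no such integer. Then $|Z_r|=\Theta(f(r)^{1/\Delta})$ and $|Q_r|\leq f(r)$. When choosing $x_i$, let $\Acal$ consist of the fibres of $(p_1,\dots,p_{i-1})$ on all sets $V_r$ with $\kappa_r>0$. For $i=1$ these are the sets $V_r$ themselves. By induction, their sizes are within a factor $16^{i-1}$ of $f(r)8^{-(i-1)\kappa_r}$. In particular they are at least $b\,8^{\kappa_r}$, so Lemma~\ref{lem:equi} applies and continues the induction. In the end $p\colon V_r\to Q_r$ is $C$-balanced for some $C=C(\Delta)$. If $\kappa_r=0$, this holds because $|Q_r|=1$ and $f(r)=O(1)$.

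To define $H$, take disjoint sets $L_r$ of size $f(r)$ and $C$-balanced maps $q_r\colon L_r\to Q_r$. Let $E_r$ be a cubic $\gamma_0$-expander on $Q_r$, or a single vertex if $|Q_r|=1$. The \emph{list} of $w\in L_r$ is the ball of radius $C'$ around $q_r(w)$ in $E_r$, where $C'$ comes from Lemma~\ref{lem:hall}. Join two distinct vertices of $\bigcup_rL_r$ if an element in the list of one is linked to an element in the list of the other. Lists have bounded size and each element is in boundedly many lists, so the vertices of $L_r$ have degree $O(|Z_r|^{\Delta-2})=O(f(r)^{1-2/\Delta})$. Increasing the degrees by at most $\Delta+1$, give every vertex of $L_{r+1}$ a neighbour in $L_r$. Then $L_r=S_H(o,r)$, where $L_0=\{o\}$. Lemma~\ref{lem:hall} provides bijections $\iota\colon V_r\to L_r$ such that $p(u)$ is in the list of $\iota(u)$. Together they embed $F$ into $H$ and send $v$ to $o$.

For the second statement, let $\kappa_r\geq 0$ be maximal with $f(r)\geq16b\,8^{2\kappa_r}$, again with $\kappa_r=0$ if there is no such integer. Now $|Z_r|=\Theta(f(r)^{1/2})$. When choosing $x_i$, let $\Acal$ consist of the sets $V_r$ with $\kappa_r>0$ and the fibres of each $p_j$, $j<i$, on these sets. Every vertex lies in at most $\Delta$ members of $\Acal$, and by induction the fibres have size at least $f(r)8^{-\kappa_r}/16\geq b\,8^{\kappa_r}$. So Lemma~\ref{lem:equi} applies, and for all $j<i$ and all $r$ the fibres of $(p_j,p_i)$ on $V_r$ have size at most $256f(r)8^{-2\kappa_r}=O(1)$.

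Let $F^+\supseteq F$ be the graph in which distinct vertices $u,u'$ are adjacent if $p(u)$ and $p(u')$ are linked. The last estimate shows that $F^+$ has maximum degree $O(1)$. Hence for some $M=M(\Delta)$ there is a colouring $\chi\colon V(F)\to[M]$ in which vertices at distance $1$ or $2$ in $F^+$ get different colours. Let $L_r$ be the set of triples $(z,c,S)$ with $z\in Q_r$, $c\in[M]$ and $S\subseteq[M]$. Join distinct triples $(z,c,S)$ and $(z',c',S')$ if $z$ and $z'$ are linked, $c\in S'$, and $c'\in S$. Put
\[
\iota(u)=\big(p(u),\chi(u),\chi(N_F(u))\big).
\]
This map is injective, because distinct vertices with the same value of $p$ are adjacent in $F^+$, and it preserves adjacency. If $\iota(u)$ and $\iota(u')$ are adjacent, then $u'$ is an $F^+$-neighbour of $u$ which has the colour of some $F$-neighbour of $u$. By the choice of $\chi$ it is that neighbour. Thus $\iota$ is a strong embedding with $\iota(v)\in L_0$.

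Finally, join a new vertex $o$ to all of $L_0$, and let $H$ be the component of $o$. It contains the image of the original, connected graph $F$. The bounds follow because $B_H(o,r)\subseteq\{o\}\cup L_0\cup\dots\cup L_r$, $|L_r|=O(f(r)^{\Delta/2})$, and the degrees in $L_r$ are $O(f(r)^{\Delta/2-1})$.
\end{proof}

For the lower bounds, call a radius $r$ \emph{tame} if $f(r)\geq r^2$ or $f(r)\leq8f(\lfloor r/2\rfloor)$. Every profile has infinitely many tame radii, since $8f(2^{k-1})<f(2^k)<4^k$ cannot hold for all large $k$. If $f(r)=n_r$, or if $f(r)\sim r^a$ for some $a>0$, then all large radii are tame.

\begin{theorem}
\label{thm:lower}
Let $f$ be a profile, let $H$ be a connected, locally finite host for $\Gcal_{\Delta+1}(f)$, and let $o\in V(H)$. Then $D_H(o,r)=\Omega(f(r)^{1-2/\Delta})$ for tame $r$. If $H$ is a strong host, then $D_H(o,r)=\Omega(f(r)^{\Delta/2-1})$ for tame $r$, and $|B_H(o,r)|=\Omega(f(r)^{\Delta/2})$ for all $r$. The constants may depend on $f$, $H$ and $o$.
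\end{theorem}

\begin{proof}
We may assume that $f$ is unbounded and that $r$ is large. When proving the statements on strong hosts, we take all embeddings of stubs below to be strong.

A \emph{stub} is a finite rooted graph $(F,v)$ with $F\in\Gcal_{\Delta+1}$ and $|S_F(v,s)|\leq f(s)$ for all $s$, whose last non-empty sphere is a single vertex of degree at most $1$. We call this vertex the \emph{tip}. An \emph{extension} of $F$ is a stub obtained by gluing a connected graph to $F$ at the tip.

There are a stub $F$ and a vertex $w\in V(H)$ such that every extension of $F$ has an embedding into $H$ sending the root to $w$. Otherwise, enumerate $V(H)$ as $w_1,w_2,\dots$, and choose stubs $F_1,F_2,\dots$, each extending the previous one, such that $F_i$ has no embedding sending the root to $w_i$. Their union lies in $\Gcal_{\Delta+1}(f)$ and has every $F_i$ as an induced subgraph. So it has no embedding into $H$, a contradiction.

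Fix such $F$ and $w$. Let $\rho$ be the depth of the tip, $h=d_H(o,w)$, and $r'=r-h$. Let $k$ be maximal with
\[
16\Delta(\Delta-1)^{k+\rho+h}\leq f(r).
\]
Then $k+1\leq r'-\rho$. Let $T$ be the complete $(\Delta-1)$-ary tree of height $k$. It has $L=(\Delta-1)^k$ leaves and $n=((\Delta-1)L-1)/(\Delta-2)=\Theta(f(r))$ vertices. Put $\alpha=\Delta/2-1$.

Fix two disjoint sets of $l=\lfloor(L-1)/2\rfloor$ leaves. A \emph{completion} of $T$ is a graph on $V(T)$ obtained by adding the union of $\Delta-1$ perfect matchings between these sets. Each completion arises from at most $(\Delta-1)^{(\Delta-1)l}$ of the $(l!)^{\Delta-1}$ tuples of matchings, and $\alpha n-\Delta\leq(\Delta-1)l\leq\alpha n$. Hence there are at least $(cn)^{\alpha n}$ completions for some constant $c>0$, and each has at most $\alpha n$ edges outside $T$.

Let $r$ be tame. Put $s=1$ if $f(r)\geq r^2$, and $s=\lfloor r/(3k+3)\rfloor$ otherwise. In the first case $r=O(\sqrt n)$, and in the second case $k=O(\log r)$ and $r=O(s\log n)$. In both cases
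\begin{equation}
\label{eq:path}
r\log n=O(sn).
\end{equation}
Continue $F$ from its tip by a path which ends at depth $r'+1$. For each $i\in[s]$, take a completion of $T$ and join its root by an edge to the vertex of the path at depth $r'-i(k+1)$.

The resulting graph has maximum degree at most $\Delta$, and different copies of $T$ occupy different depths. Level $j$ of the deepest copy lies at depth $r'-k+j$, and
\[
f(r'-k+j)\geq f(r)(\Delta-1)^{j-k-h}\geq(\Delta-1)^j+1.
\]
If $s>1$, then all copies lie at depths greater than $r/2$, where $f$ is at least $f(r)/8\geq L+1$. We have therefore defined at least $(cn)^{\alpha sn}$ extensions of $F$ on a common vertex set.

Let $T^*$ be their common subtree formed by the $s$ copies of $T$, the edges joining them to the path, and a fixed geodesic from $v$ to the vertex of the path at depth $r'$. Let $D=D_H(o,r)$. There are at most $D^{r+sn}$ embeddings of $T^*$ sending $v$ to $w$, because their images lie in $B_H(o,r)$. We may assume $D\leq n^\Delta$, and then $D^r=e^{O(sn)}$ by \eqref{eq:path}.

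The image of $T^*$ under a strong embedding determines all the completions. Hence for a strong host $(cn)^{\alpha sn}\leq e^{O(sn)}D^{sn}$, that is, $D=\Omega(n^\alpha)$. For an ordinary embedding we must also select the at most $\alpha sn$ additional edges among the at most $Dsn$ edges of $H$ spanned by the images of the copies of $T$. This can be done in at most $(eD/\alpha)^{\alpha sn}$ ways. Thus $(cn)^{\alpha sn}\leq e^{O(sn)}D^{(1+\alpha)sn}$, and $D=\Omega(n^{\alpha/(1+\alpha)})=\Omega(n^{1-2/\Delta})$.

For the bound on the volume we take $s=1$, which gives valid extensions for every large $r$. Each completion has a strong embedding into $B=B_H(o,r)$. It is determined by the image, which induces a graph of maximum degree at most $\Delta$, together with an embedding of $T$ into that graph. So $(cn)^{\alpha n}\leq\binom{|B|}{n}n\Delta^n$, which gives $|B|=\Omega(n^{1+\alpha})$.
\end{proof}

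Theorem~\ref{thm:main} is the case $f(r)=n_r$ of Theorems~\ref{thm:upper} and~\ref{thm:lower}. At the other end of the range, they show that unbounded degrees are already forced by graphs whose spheres grow arbitrarily slowly.

\begin{corollary}
The class $\Gcal_{\Delta+1}(f)$ has a countable host of bounded degree if and only if the profile $f$ is bounded.
\end{corollary}

\begin{proof}
A countable host can be made connected by raising its degrees by at most $2$. Now apply the two theorems.
\end{proof}

\section{Graph classes with isometric hosts}

We recall some notions from \cite{Lehner}. The isomorphism classes of rooted, connected, locally finite graphs form a Polish space, in which two graphs are close if they agree on a large ball around the root. For a class $\Gcal$, let $\Gcal^\bullet$ be the set of all rooted versions of its members. For a set $\Hcal$ of rooted graphs, level $r$ of the tree $T(\Hcal)$ consists of the isomorphism types of balls of radius $r$ around the roots, and the parent of such a ball is its ball of radius $r-1$. Let $T_\infty$ be the regular tree of countably infinite degree.

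Lehner \cite[Lemma 2.2 and Theorem 3.1]{Lehner} proved the following two facts.
\begin{itemize}
\item[(a)] A closed set $\Hcal$ is compact if and only if $T(\Hcal)$ is locally finite. It is $\sigma$-compact if and only if $T(\Hcal)$ contains no subdivision of $T_\infty$.
\item[(b)] A class $\Gcal$ has a connected, locally finite host if and only if $\Gcal^\bullet$ is a countable union of sets $\Hcal_i$ with $T(\Hcal_i)$ locally finite.
\end{itemize}
For closed $\Gcal^\bullet$, the third statement below just says that $T(\Gcal^\bullet)$ contains no subdivision of $T_\infty$. So the next theorem includes \cite[Theorem 1.1]{Lehner}.

\begin{theorem}
\label{thm:isometric}
Let $\Gcal$ be a class of connected, locally finite graphs. The first two of the following statements are equivalent. If $\Gcal^\bullet$ is analytic, in particular if it is Borel, then all three are equivalent.
\begin{enumerate}
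\item Some connected, locally finite graph contains every member of $\Gcal$ isometrically.
\item $\Gcal$ has a connected, locally finite host.
\item There is no closed set $\Hcal$ of rooted graphs with $\Hcal\subseteq\Gcal^\bullet$ such that $T(\Hcal)$ contains a subdivision of $T_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2. For the converse, by (b) it is enough to treat one set $\Hcal$ with $T(\Hcal)$ locally finite, as the resulting hosts can be joined by a ray through their roots. We modify Lehner's gluing of balls so that a vertex at depth $r$ records the ball of radius $2r$.

Name the vertices of each $(G,v)\in\Hcal$ so that those at depth $r$ are $(r,1),(r,2),\dots$, and let $G_r$ be the labelled ball $B_G(v,2r)$. For each $r$ there are finitely many possibilities for $G_r$. Put $\iota_G(u)=(u,G_r)$ if $u$ has depth $r$, and let $H(\Hcal)$ be the union of the graphs $\iota_G(G)$. It is connected and locally finite.

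The vertices with given $r$ and $G_r$ form a \emph{bag}. The bags form a rooted tree, in which the parent of $(r,G_r)$ is $(r-1,G_{r-1})$. Every edge lies in a bag or joins a bag to its parent. The vertex set of $\iota_G(G)$ is the union of the bags along a finite or infinite path starting at the root.

Let $P$ be a path from $\iota_G(u)$ to $\iota_G(u')$ with no inner vertex in $\iota_G(G)$. It suffices to show that $P$ has length at least $d_G(u,u')$. If $P$ is a single edge, then $uu'$ is an edge of the ball recorded by an end of $P$ of largest depth, and hence of $G$. Otherwise both ends lie in the same bag $(r,G_r)$, and the inner vertices lie in descendants of this bag. Since $d_G(u,u')\leq2r$, we may assume that $P$ has length less than $2r$, so it stays at depth at most $2r$. Each edge of $P$ comes from a graph $G'$ with $G'_r=G_r$. Thus the first coordinates of the vertices of $P$ form a walk in $G$, as required.

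If 2 holds, then by (a) and (b) the set $\Gcal^\bullet$ is covered by the compact sets $\overline{\Hcal_i}$. So every closed set contained in $\Gcal^\bullet$ is $\sigma$-compact, and (a) gives 3. The converse is an application of a theorem of Kechris and Saint Raymond \cite[Section 21.F]{Kechris}: an analytic subset of a Polish space either lies in a $\sigma$-compact set, or contains a closed set homeomorphic to $\N^\N$. As $\N^\N$ is not $\sigma$-compact, 3 and (a) exclude the second alternative. The first alternative gives 2 by (a) and (b).
\end{proof}

\section{Subdivisions of complete graphs}

It remains to prove Theorem~\ref{thm:subdivision}. We shall replace the vertices of a subcubic graph by expanders. If the host has no short subdivision of $K_t$, then the position of a small part of one expander determines that of a small part of the next, up to boundedly many choices. This makes a counting argument possible even when the degrees are infinite.

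Take a cubic $\gamma_0$-expander, subdivide every edge three times, and give the three new vertices on each edge the colours $1,2,3$. Call the resulting graph $X$, and let $m=|V(X)|$. For a colour $c$, let $W_c$ consist of two copies $X',X''$ of $X$, together with an edge between the two copies of each vertex of colour $c$.

There is an absolute constant $0<\gamma\leq1$ such that $X$ and $W_c$ are $\gamma$-expanders. For $X$ this holds because subdividing every edge three times changes expansion by a bounded factor. If $e$ edges leave a set $S\subseteq V(W_c)$, then in each copy of $X$ the set $S$ or its complement has $O(e)$ vertices. If different alternatives hold in the two copies, then the edges between the copies force $e=\Omega(m)$. In either case $S$ or its complement has size $O(e)$. Put $\varepsilon=\gamma/16$.

\begin{lemma}
\label{lem:ball}
Let $K\subseteq V(W_c)$ satisfy $|K|\geq\varepsilon m$ and $|K\cap V(X'')|<\varepsilon m$. Then some ball of radius $O(\log m)$ in $W_c-K$ has at least $\gamma\varepsilon m/2$ neighbours in $K$.
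\end{lemma}

\begin{proof}
Let $U\subseteq V(X'')\setminus K$ be maximal such that $|U|\leq m/4$ and $U$ has at most $\gamma|U|/2$ neighbours in $J=X''-K-U$. Expansion gives $\gamma|U|\leq\gamma|U|/2+\varepsilon m$, so $|U|\leq m/8$. By maximality, every non-empty $S\subseteq V(J)$ with $|S|\leq m/8$ has more than $\gamma|S|/2$ neighbours in $J-S$. Hence a ball of radius $O(\log m)$ in $W_c-K$ around any vertex of $J$ has more than $m/8$ vertices.

Keep increasing the radius. The ball and its complement in $W_c$ both have at least $\varepsilon m$ vertices, so the ball has at least $\gamma\varepsilon m$ outside neighbours in $W_c$. Unless half of them are in $K$, it gains at least $\gamma\varepsilon m/2$ vertices in the next step. This can happen at most $4/(\gamma\varepsilon)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subdivision}]
Choose $m=O(t)$ with $\gamma\varepsilon m/2\geq t$, and let $R=O(\log t)$ bound the radius in Lemma~\ref{lem:ball}. Suppose that a countable host $H$ for $\Gcal_4$ has no subdivision of $K_t$ of length at most $2R+2$. An \emph{anchor} is an injective map from a subset of $V(X)$ of size at least $\varepsilon m$ to $V(H)$. There are countably many anchors.

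By the sunflower lemma \cite{ER}, there is $M$ such that among any $M$ distinct sets of size $2m$ there are $(2m)!\,t^2$ whose pairwise intersections all equal the same set, the kernel. We claim that for every anchor $a$ and colour $c$ there is a set $N(a,c)$ of at most $2mM$ vertices of $H$ with the following property: every embedding of $W_c$ into $H$ which extends $a$ on $X'$ sends at least $\varepsilon m$ vertices of $X''$ into $N(a,c)$.

If not, we can choose $M$ such embeddings in turn, each sending fewer than $\varepsilon m$ vertices of $X''$ into the union of the earlier images. Apply the sunflower lemma to their images. Among the embeddings obtained, $t^2$ have the same inverse on the kernel. These agree on the preimage $K$ of the kernel, and their images of $V(W_c)\setminus K$ are pairwise disjoint. The set $K$ contains the domain of $a$, and $|K\cap V(X'')|<\varepsilon m$ by the choice of the embeddings. By Lemma~\ref{lem:ball}, there are $t$ vertices of $K$ any two of which are joined by a path of length at most $2R+2$ whose inner vertices avoid $K$. Mapping each of these paths by a different embedding gives a subdivision of $K_t$ of length at most $2R+2$ in $H$. This proves the claim.

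Consider graphs $Y$ on $[n]$ or $\N$ consisting of the path $1,2,3,\dots$, whose edges are coloured $1,2,1,2,\dots$, and a matching of further edges of colour $3$. Each colour $c$ defines an involution $y\mapsto y^c$ of $V(Y)$, which swaps the ends of the edges of colour $c$ and fixes all other vertices. Define $G(Y)\in\Gcal_4$ by taking a copy $X_y$ of $X$ for each $y\in V(Y)$, and joining $X_y$ to $X_{y'}$ as in $W_c$ for each edge $yy'$ of colour $c$.

Fix an anchor $a_0$. Say that $Y$ \emph{fits} $a_0$ if some embedding of $G(Y)$ into $H$ extends $a_0$ on $X_1$. We show that the number of graphs $Y$ on $[n]$ which fit $a_0$ is at most exponential in $n$.

Given such an embedding, let $A_y$ be the set of anchors which are restrictions of the embedding of $X_y$. The sets $A_y$ are pairwise disjoint and have at most $2^m$ elements. For $a\in A_y$ and a colour $c$, choose $a^c\in A_{y^c}$ as follows. If $y^c=y$, let $a^c=a$. Otherwise use the claim to choose $a^c$ with image in $N(a,c)$. Thus $a^c$ lies in a list of at most $D=D(t)$ anchors which depends only on $a$ and $c$.

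Starting at $a_0$, explore the anchors reachable by the maps $a\mapsto a^c$ in breadth-first order. There are at most $2^mn$ of them, so there are at most $D^{3\cdot2^mn}$ possibilities for the reachable set together with the three maps on it. There are at most $(2^mn)^{2^m}$ further possibilities for its intersection with $A_1$. These data determine which words in the colours fix the vertex $1$ of $Y$, namely those which send $a_0$ into $A_1$. This in turn determines $Y$. Indeed, if $w_i$ is the word along the path from $1$ to $i$, then distinct vertices $i,j$ are matched exactly when $w_i$, followed by $3$, followed by the reverse of $w_j$, fixes $1$. The exponential bound follows.

A graph $Y$ on $[n']$ can be extended to one on $[n'+2p+1]$ in at least $p!$ ways, by matching the first $p$ new vertices to the last $p$. For large $p$, one of these extensions does not fit $a_0$. Enumerating the anchors as $a_1,a_2,\dots$, we can therefore find $Y_1\subseteq Y_2\subseteq\dots$ such that $Y_i$ does not fit $a_i$. Their union $Y$ fits no anchor. So $G(Y)$ has no embedding into $H$, a contradiction.

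For the second statement, take the graph $H(\Gcal_4^\bullet)$ from the proof of Theorem~\ref{thm:isometric}. It is a strong host because isometric embeddings are strong. Let $S$ be a subdivision of $K_t$ of length $\ell$ in it. As $S$ is connected and has diameter at most $2\ell$, it lies in some bag $(r,G_r)$ and the descendants of this bag at depth at most $r+2\ell$.

If $r<2\ell$, then each of these bags has at most $3\cdot2^{4\ell}$ vertices. If $r\geq2\ell$, then taking first coordinates is a homomorphism from $S$ to the subcubic graph $G_r$ which is injective on each bag. Its image lies in a ball of radius $2\ell$, so $S$ has at most $3\cdot2^{2\ell}$ vertices in each bag. In both cases, the unions of a bag and its parent give a tree-decomposition of $S$ with parts of size at most $6\cdot2^{4\ell}$. Since $S$ has tree-width at least $t-1$, we conclude that $t\leq6\cdot2^{4\ell}$.
\end{proof}

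\end{document}
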